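\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\maR}{\mathcal R}
\newcommand{\maG}{\mathcal G}
\newcommand{\Rmin}{\mathcal R_{\mathrm{min}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof that Dirac-Minimal Metrics Form\\
a Connected Space in Dimensions 2 and 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric on a closed connected spin manifold is Dirac-minimal if it has no
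more harmonic spinors than the index theorem requires. Ammann and Dahl proved
that these metrics form a connected space in dimensions~2 and~4. We derive
their theorem from the local formula for the Dirac operator in an orthonormal
frame. In dimension~4 the same argument shows that the space is 2-connected.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected spin manifold of dimension $m$. The Dirac
operator $D^g$ of a metric $g$ of positive scalar curvature is invertible, and
this is what allows index theory to detect topology in spaces of such
metrics~\cite{Hitchin}. It is natural to ask how much topology is caused by
the condition on the Dirac operator alone. In many dimensions, spectral flow
separates the metrics with invertible Dirac operator into several
components~\cite{Dahl}. This obstruction is absent for $m\in\{2,4\}$, and we
consider only these two dimensions.

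Here $\ker D^g$ is a quaternionic vector space. For $m=4$, put
$|\alpha(M)|=|\hat A(M)|/2$. For $m=2$, let $|\alpha(M)|\in\{0,1\}$ be the
parity of $\dim_\HH\ker D^g$, which is independent of $g$. The index
theorem~\cite{LM} gives
\begin{equation}\label{eq.bound}
\dim_\HH\ker D^g\geq|\alpha(M)|,
\end{equation}
and $g$ is called \emph{Dirac-minimal} if equality holds. Fix
$\ell\in\{1,2,\dots\}\cup\{\infty\}$. We write $\maR(M)$ for the space of
$C^\ell$-metrics with the $C^\ell$-topology, and $\Rmin(M)$ for the subspace
of Dirac-minimal metrics. This subspace is non-empty, and in fact
dense~\cite{Maier,ADH}.

Our purpose is to give a short proof of the following theorem.

\begin{Theorem}[Ammann--Dahl {\cite[Theorem~1.1]{AD}}]\label{thm.main}
For every closed connected spin manifold $M$ of dimension $2$ or $4$, and every
$\ell$, the space $\Rmin(M)$ is path-connected.
\end{Theorem}

In an orthonormal frame, the Dirac operator is the sum of a term that is linear
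in the frame and of Clifford multiplication by a $3$-form. On a surface the
$3$-form vanishes. Any two Dirac operators then lie, after scaling, on a
complex disc of Dirac operators, and the kernel jumps only at isolated points
of the disc. In dimension~$4$, small and rapid oscillations of the frame change
the $3$-form by any prescribed amount and leave the other term almost
unchanged. We are thus free to add a $3$-form to a path of Dirac operators, and
a generic one makes all the kernels minimal.

\begin{Remarks}\quad
\begin{enumerate}[(1)]\itemsep=0pt
\item The proof in \cite{AD} estimates the rank of the first variation of $D^g$
on its kernel by means of the energy-momentum tensor. For $m=4$ it relies on a
chain of rigidity results of Maier \cite[Section~8]{Maier}, and conformally
flat tori need a separate argument. The non-minimal metrics are then stratified
by the dimension of the kernel. None of these steps occurs below. Beyond
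standard spin geometry and Fredholm theory, we use only unique continuation and
the Sard--Smale theorem.
\item The frame formula is classical; for its half-density form in
dimension~$3$, see Chervova, Downes and Vassiliev~\cite{CDV}. The model for our
oscillation comes from Downes, Levitin and Vassiliev~\cite{DLV}, who computed
the second order shift of the zero eigenvalue under perturbations of a flat
$3$-torus. The scheme of splitting a tensor into elementary pieces and
producing each by a fast twist is due to Nash~\cite{Nash}. We have not found
the resulting approximation statement, Proposition~\ref{prop.approx}, in the
literature.
\item The transversality argument in Proposition~\ref{prop.generic} is standard
in gauge theory; see \cite{Anghel,Maier,DW} for related generic vanishing
results. The argument for surfaces is an elementary form of the classical fact
that theta characteristics acquire extra sections along complex analytic
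subsets of moduli space, see for example~\cite{Teixidor}.
\item Our deformations of the metric are not $C^1$-small. They do not recover
the additional local results \cite[Theorems~1.3 and~1.4]{AD} on the codimension
of the non-minimal metrics.
\end{enumerate}
\end{Remarks}

In dimension~$4$, the interval that parametrizes a path can be replaced by a
ball with no change in the argument. This gives a stronger result.

\begin{Theorem}\label{thm.higher}
If $M$ is a closed connected spin manifold of dimension $4$, then $\Rmin(M)$ is
$(4|\alpha(M)|+2)$-connected.
\end{Theorem}

For $\alpha(M)=0$, this confirms a conjecture of Ammann and Dahl recorded by
Lockman \cite[Section~1]{Lockman}. In that case the range is optimal: by
\cite{Lockman}, the space $\Rmin(M)$ is not $3$-connected when $M$ is a product
of two surfaces of genus at least~$3$.

Section~\ref{sec.prelim} sets up notation and derives the frame formula. In
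Section~\ref{sec.def}, we study deformations of the Dirac operator by $3$-forms
in dimension~$4$. Theorems~\ref{thm.higher} and~\ref{thm.main} are proved in
Sections~\ref{sec.higher} and~\ref{sec.main}.

\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Spinors in dimensions 2 and 4}

We refer to \cite{LM} for the following facts. Fix a smooth background metric
$g$, with complex spinor bundle $\Sigma=\Sigma_+\oplus\Sigma_-$. An oriented
$g$-orthonormal frame $(e_j)$ over a ball, lifted to the spin structure,
trivializes $\Sigma$. Clifford multiplication by $e_j$ becomes a constant
skew-Hermitian matrix $\gamma_j$, and
$\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk}$. Let $D^g_+$ be the
restriction of $D^g$ to sections of $\Sigma_+$.

For $m=2$, we label the summands so that $\gamma_2=i\gamma_1$ on $\Sigma_+$.
The quaternionic structure interchanges them, so
$\dim_\HH\ker D^g=\dim_\CC\ker D^g_+$.

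For $m=4$, both summands are quaternionic line bundles, and $D^g$ and Clifford
multiplication by real forms are $\HH$-linear. We label the summands so that
$D^g_+$ has real index $-4|\alpha(M)|$. Then \emph{a metric $h$ is
Dirac-minimal if and only if $D^h_+$ is injective}.

\subsection{The Dirac operator in a frame}

We compare different metrics as in \cite{BG,Maier}. Let $\maG$ be the identity
component of the group of smooth automorphisms of the vector bundle $TM$. Each
$b\in\maG$ defines a metric $g_b=g(b^{-1}\cdot,b^{-1}\cdot)$. Every smooth
metric arises from a unique $g$-symmetric positive definite $b$, which depends
smoothly on the metric.

The automorphism $b$ takes $(e_j)$ to the $g_b$-orthonormal frame $X_j=be_j$.
This map of frames lifts to the spin structure, uniquely up to sign, and
identifies the spinor bundle of $g_b$ with $\Sigma$. Clifford multiplication
for $g_b$ by a real $3$-form $\omega$ becomes the symmetric endomorphism
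\[
c_b(\omega)=\sum_{j<k<l}\omega(X_j,X_k,X_l)\,\gamma_j\gamma_k\gamma_l .
\]
Write $dV^{g_b}=f^2\,dV^g$ with $f>0$, and put $D_b=fD^{g_b}f^{-1}$. This
operator is formally self-adjoint with respect to $dV^g$. Below, $\dv$ is the
divergence for $g$, and vector fields act on spinors by differentiating their
components.

\begin{Lemma}\label{lem.frame}
Let $(\theta^j)$ be the coframe dual to $(X_j)$, and let
$\tau=\sum_j\theta^j\wedge d\theta^j$. In the trivialization given by $(e_j)$,
\begin{equation}\label{eq.frame}
D_b=\sum_j\gamma_j\Bigl(X_j+\frac12\dv X_j\Bigr)-\frac14c_b(\tau).
\end{equation}
\end{Lemma}

\begin{proof}
With $\Gamma_{jkl}=g_b\bigl(\nabla^{g_b}_{X_j}X_k,X_l\bigr)=-\Gamma_{jlk}$, the
definition of the Dirac operator reads
\[
D^{g_b}=\sum_j\gamma_jX_j+\frac14\sum_{j,k,l}\Gamma_{jkl}\gamma_j\gamma_k\gamma_l .
\]
The terms with $j=k$ and those with $j=l$ each contribute
$\frac14\sum_p(\dv^{g_b}X_p)\gamma_p$. Summing cyclically over $j,k,l$, we have
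\[
\tau(X_j,X_k,X_l)=-\sum_{\mathrm{cyc}}g_b([X_j,X_k],X_l)
=-2\sum_{\mathrm{cyc}}\Gamma_{jkl},
\]
so the terms with distinct indices contribute $-\frac14c_b(\tau)$. Finally,
$\dv^{g_b}X=\dv X+2(Xf)/f$, so conjugation by $f$ replaces $\dv^{g_b}$
by~$\dv$.
\end{proof}

Restricting $D_b+c_b(\omega)$ to $\Sigma_+$ gives elliptic, and hence Fredholm,
operators
\[
P_{b,\omega}\colon H^1(\Sigma_+)\to L^2(\Sigma_-),\qquad P_b:=P_{b,0}.
\]
All operator norms refer to these two spaces. By \eqref{eq.frame}, the
definition extends to $b$ of class $C^1$ and $\omega$ of class $C^0$, and
$P_{b,\omega}$ is norm-continuous for these topologies.

The dimension of the kernel of a Fredholm operator is upper semicontinuous.
Together with \eqref{eq.bound}, this shows that \emph{$\Rmin(M)$ is $C^1$-open
in $\maR(M)$}. It also shows that a compact family of injective Fredholm
operators remains injective under uniformly small perturbations.

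\subsection{Two results from analysis}

\emph{Unique continuation} \cite{Aronszajn}. On a connected spin manifold with
a smooth metric, let $\psi$ be a $C^2$-spinor with
$|\nabla^*\nabla\psi|\leq C(|\psi|+|\nabla\psi|)$. If $\psi$ vanishes on a
non-empty open set, then $\psi=0$.

\medskip\noindent
\emph{The parametric Sard--Smale theorem} \cite{Smale}, see also
\cite[Appendix~A]{MS}. Let $X,Y,Z$ be separable real Banach spaces, let
$V\subset Y$ be open, and let $F\colon X\times V\to Z$ be smooth. Suppose that
at each zero of $F$ the derivative $dF$ is onto and its restriction to $Y$ is
Fredholm of index~$k$. Then, for a dense set of $x\in X$, the zero set of
$F(x,\cdot)$ is empty or a $k$-dimensional submanifold of~$V$.

\section{Deformations by 3-forms}\label{sec.def}

In this section $m=4$. We let $B$ be the closed unit ball in $\RR^n$. Only
$n=1$ is needed for Theorem~\ref{thm.main}.

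\subsection{Producing a 3-form by changing the metric}

Call a $3$-form \emph{elementary} if it equals
$a^2\,dx^1\wedge dx^2\wedge dx^3$, where $(x^1,\dots,x^4)$ are coordinates of
either orientation on a ball $U\subset M$, and $a\in C_c^\infty(U,\RR)$.

\begin{Lemma}\label{lem.twist}
Let $b_t\in\maG$, $\omega_t\in\Omega^3(M)$ and $\rho(t)\in\RR$ depend smoothly
on $t\in B$, and let $\eta$ be elementary. For small $\eps>0$ there is a smooth
family $\tilde b_t\in\maG$, equal to $b_t$ whenever $\rho(t)=0$, such that,
uniformly in $t$,
\[
\bigl\|P_{\tilde b_t,\,\omega_t}-P_{b_t,\,\omega_t+\rho(t)^2\eta}\bigr\|=O(\eps).
\]
\end{Lemma}

\begin{proof}
We omit $t$ from the notation. All objects depend smoothly on $t$, and all
estimates are uniform on the compact set $B\times\operatorname{supp}a$.

Apply the Gram--Schmidt process for $g_b$ to $dx^1,dx^2,dx^3$, and complete the
result to an oriented orthonormal coframe $(\theta^j)$ on $U$. Let $(X_j)$ be
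the dual frame and put $e_j=b^{-1}X_j$. Then $X_2x^1=X_3x^1=0$, and
$dx^1\wedge dx^2\wedge dx^3=\lambda\,dx^1\wedge\theta^2\wedge\theta^3$ with
$\lambda>0$. Define
\[
v=\rho a\sqrt{2\lambda},\qquad w=\eps v\exp\bigl(ix^1/\eps^2\bigr).
\]
Then $v^2dx^1\wedge\theta^2\wedge\theta^3=2\rho^2\eta$, and
\begin{equation}\label{eq.w}
w,\ X_2w,\ X_3w=O(\eps),\qquad \bar w\,dw=iv^2dx^1+O(\eps^2).
\end{equation}
Put $\zeta=\theta^2+i\theta^3$ and define a new coframe by
\[
\tilde\theta^1=\theta^1,\qquad
\tilde\theta^2+i\tilde\theta^3=\zeta+w\bar\zeta,\qquad
\tilde\theta^4=\theta^4 .
\]
Let $(\tilde X_j)$ be its dual frame. Set $\tilde be_j=\tilde X_j$ on $U$ and
$\tilde b=b$ elsewhere. For small $\eps$ we have $|w|<1$, so
$\tilde b\in\maG$. If $\rho=0$, then $\tilde b=b$. We now compare the terms of
\eqref{eq.frame} for $b$ and $\tilde b$, using the same frame $(e_j)$.

Each difference $\tilde X_j-X_j$ is a combination of $X_2$ and $X_3$ whose
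coefficients are smooth functions of $w$ vanishing at $w=0$. Thus \eqref{eq.w}
gives
\[
\tilde X_j=X_j+O(\eps),\qquad \dv\tilde X_j=\dv X_j+O(\eps).
\]
The only part of $\tau$ that changes is
$\theta^2\wedge d\theta^2+\theta^3\wedge d\theta^3=\re(\bar\zeta\wedge d\zeta)$.
It is replaced by the real part of
\begin{align*}
(\bar\zeta+\bar w\zeta)\wedge(d\zeta+w\,d\bar\zeta+dw\wedge\bar\zeta)
&=\bar\zeta\wedge d\zeta-\bar w\,dw\wedge\zeta\wedge\bar\zeta+O(\eps)\\
&=\bar\zeta\wedge d\zeta-2v^2dx^1\wedge\theta^2\wedge\theta^3+O(\eps).
\end{align*}
In the first line, the one term that could be of size $1/\eps$ is
$\bar\zeta\wedge dw\wedge\bar\zeta$, which is zero. In the second line, we used
\eqref{eq.w} and $\zeta\wedge\bar\zeta=-2i\,\theta^2\wedge\theta^3$. Hence
$\tilde\tau=\tau-4\rho^2\eta+O(\eps)$.

By \eqref{eq.frame}, the difference
$P_{\tilde b,\omega}-P_{b,\omega+\rho^2\eta}$ is therefore a first order
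operator whose coefficients are supported in $\operatorname{supp}a$ and are
uniformly $O(\eps)$. Its norm from $H^1$ to $L^2$ is $O(\eps)$.
\end{proof}

\begin{Proposition}\label{prop.approx}
Let $b_t\in\maG$ and $\rho(t)\in\RR$ depend smoothly on $t\in B$. For every
smooth $3$-form $\omega$ and every $\delta>0$, there is a smooth family
$\tilde b_t\in\maG$, equal to $b_t$ whenever $\rho(t)=0$, such that
\[
\bigl\|P_{\tilde b_t}-P_{b_t,\,\rho(t)^2\omega}\bigr\|<\delta
\qquad\text{for all }t\in B.
\]
\end{Proposition}

\begin{proof}
The form $\omega$ is a finite sum $\eta_1+\dots+\eta_N$ of elementary forms. To
see this, take a partition of unity $\sum\chi_i^2=1$ subordinate to coordinate
balls. In each ball, write every coefficient $u$ of $\omega$ as
$\bigl(u+\frac14\bigr)^2-\bigl(u-\frac14\bigr)^2$, and absorb the minus sign by
exchanging two coordinates.

Now apply Lemma~\ref{lem.twist} $N$ times. In step $j$, start from the family
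obtained so far, take $\eta=\eta_j$ and
$\omega_t=\rho(t)^2(\eta_{j+1}+\dots+\eta_N)$, and choose $\eps$ so that the
error is less than $\delta/N$.
\end{proof}

\subsection{Generic 3-forms}

\begin{Proposition}\label{prop.generic}
Let $b_t\in\maG$ depend smoothly on $t\in\RR^n$, where $n\leq4|\alpha(M)|+3$.
There are smooth $3$-forms $\omega$, arbitrarily small in $C^0$, such that
$P_{b_t,\omega}$ is injective for all $t\in B$.
\end{Proposition}

\begin{proof}
Let $\Omega$ be the Banach space of real $3$-forms of class $C^4$. Consider the
smooth map
\[
F\colon\ \Omega\times\RR^n\times\bigl(H^1(\Sigma_+)\setminus\{0\}\bigr)\to L^2(\Sigma_-),
\qquad F(\omega,t,\varphi)=P_{b_t,\omega}\varphi .
\]
Its derivative in $(t,\varphi)$ is Fredholm of real index
$n-4|\alpha(M)|\leq3$.

We claim that $dF$ is onto at each zero $(\omega,t,\varphi)$. Write $b=b_t$.
The image of $dF$ contains that of $P_{b,\omega}$, so it is closed. If
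$\psi\in L^2(\Sigma_-)$ is orthogonal to it, then
\[
(D_b+c_b(\omega))\psi=0\ \text{ weakly},\qquad
\int_M\re\langle c_b(\eta)\varphi,\psi\rangle\,dV^g=0\ \text{ for all }\eta\in\Omega .
\]
By elliptic regularity for $D_b$, both $\varphi$ and $\psi$ lie in
$H^5\subset C^2$.

A $3$-form on a $4$-manifold is the Clifford product of a vector and the volume
element, so a non-zero $3$-form acts invertibly on spinors. At a point where
$\varphi\neq0$, the map $\eta\mapsto c_b(\eta)\varphi$ from $\Lambda^3T^*M$ to
$\Sigma_-$ is thus injective. It is onto, since both fibres have real
dimension~$4$. Hence $\psi$ vanishes on the non-empty open set
$\{\varphi\neq0\}$. Applying $D_b$ to the equation for $\psi$, and using the
Lichnerowicz formula, we see that the $g_b$-spinor $f^{-1}\psi$ satisfies the
inequality required for unique continuation. So $\psi=0$, which proves the
claim.

By the Sard--Smale theorem, there are arbitrarily small $\omega\in\Omega$ for
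which the zero set of $F(\omega,\cdot,\cdot)$ is empty or a submanifold of
dimension at most~$3$. If it contained a point $(t,\varphi)$, it would contain
the $4$-dimensional submanifold $\{(t,\varphi q)\mid q\in\HH\setminus\{0\}\}$.
So it is empty, that is, every $P_{b_t,\omega}$ is injective. For $t$ in the
compact set $B$, this remains true when $\omega$ is replaced by a sufficiently
close smooth form.
\end{proof}

\section{Proof of Theorem~\ref{thm.higher}}\label{sec.higher}

The two preceding propositions combine as follows.

\begin{Proposition}\label{prop.fill}
Let $m=4$ and $0\leq n\leq4|\alpha(M)|+3$. Let $(h_t)_{t\in\RR^n}$ be a smooth
family of smooth metrics which are Dirac-minimal for $|t|=1$. Then there is a
smooth family $(\tilde h_t)_{t\in B}$ of smooth Dirac-minimal metrics with
$\tilde h_t=h_t$ for $|t|=1$.
\end{Proposition}

\begin{proof}
Write $h_t=g_{b_t}$ with $b_t$ symmetric and positive definite. Since $P_{b_t}$
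is injective for $|t|=1$, there are $r\in(0,1)$ and $\kappa>0$ such that
$P_{b_t,\omega}$ is injective whenever $r\leq|t|\leq1$ and
$\|\omega\|_{C^0}<\kappa$. Take $\omega$ from Proposition~\ref{prop.generic}
with $\|\omega\|_{C^0}<\kappa$. Choose a smooth function
$\rho\colon B\to[0,1]$ with $\rho=1$ for $|t|\leq r$ and $\rho=0$ for $|t|=1$.

Then $P_{b_t,\,\rho(t)^2\omega}$ is injective for all $t\in B$. For small
$\delta$, so are the operators $P_{\tilde b_t}$ given by
Proposition~\ref{prop.approx}. Put $\tilde h_t=g_{\tilde b_t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.higher}]
The case $n=0$ shows that $\Rmin(M)$ is non-empty. Let
$1\leq n\leq4|\alpha(M)|+3$, and let $S^{n-1}\to\Rmin(M)$ be continuous. We can
approximate this map, uniformly in the $C^1$-norm, by the restriction of a
family $h_t=\sum_i\chi_i(t)k_i$. Here the $k_i$ are finitely many smooth
metrics and $(\chi_i)$ is a smooth partition of unity on $\RR^n$. Since
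$\Rmin(M)$ is $C^1$-open, the linear homotopy to a close approximation stays in
$\Rmin(M)$, and it is continuous for the $C^\ell$-topology. By
Proposition~\ref{prop.fill}, the approximation is null-homotopic in $\Rmin(M)$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}

For surfaces, we need a standard fact of analytic Fredholm theory.

\begin{Lemma}\label{lem.analytic}
Let $P(z)$ be a holomorphic family of Fredholm operators between Hilbert
spaces, parametrized by an open disc $\Delta\subset\CC$. The set of points at
which $\dim\ker P(z)$ is not locally constant has no accumulation point
in~$\Delta$.
\end{Lemma}

\begin{proof}
For $z$ near $z_0\in\Delta$, the block of $P(z)$ from $(\ker P(z_0))^\perp$ to
the image of $P(z_0)$ is invertible. Its Schur complement is a finite matrix,
holomorphic in $z$, whose kernel is isomorphic to $\ker P(z)$. The minors of
this matrix are holomorphic, so its rank is constant on a punctured
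neighbourhood of~$z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
As $\Rmin(M)$ is $C^1$-open, each of its elements is joined to a smooth metric
by a line segment in $\Rmin(M)$. So it suffices to join two smooth
Dirac-minimal metrics $g$ and $h$. We use $g$ as the background metric.

For $m=4$, apply Proposition~\ref{prop.fill} with $n=1$ to
$h_t=(1-\chi(t))g+\chi(t)h$, where $\chi\colon\RR\to[0,1]$ is smooth,
$\chi(-1)=0$ and $\chi(1)=1$.

Now let $m=2$. Multiplying $h$ by a positive constant moves it along a path in
$\Rmin(M)$. We may therefore assume that $h=g_b$, where $b$ is symmetric with
eigenvalues in $(0,1)$. Put $S=b-\id$, and choose $R>1$ such that the pointwise
operator norm of $S$ is everywhere less than $1/R$. Let $J$ be the rotation of
$(TM,g)$ by $\pi/2$. For $z=x+iy$ in the disc $\Delta=\{|z|<R\}$, define
\[
b_z=\id+S\circ(x\id-yJ).
\]
The second summand has norm less than $1$, so $b_z\in\maG$. The metrics at
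$z=0$ and $z=1$ are $g$ and~$h$.

The complex vector field $E=e_1+ie_2$ satisfies $JE=-iE$, hence $b_zE=E+zSE$.
Since $\tau=0$ and $\gamma_2=i\gamma_1$ on $\Sigma_+$, formula
\eqref{eq.frame} becomes
\[
P_{b_z}=\gamma_1\Bigl(b_zE+\frac12\dv(b_zE)\Bigr)=(1-z)P_{b_0}+zP_{b_1}.
\]
This family is holomorphic. Let $A\subset\Delta$ be the exceptional set of
Lemma~\ref{lem.analytic}. Its complement is path-connected, so
$\dim_\CC\ker P_{b_z}$ is constant on $\Delta\setminus A$. Since $\Rmin(M)$ is
open, this dimension equals $|\alpha(M)|$ near $z=0$ and near $z=1$. Thus
$0,1\notin A$, and $g_{b_z}$ is Dirac-minimal for every
$z\in\Delta\setminus A$. Any path from $0$ to $1$ in $\Delta\setminus A$ gives
a path from $g$ to $h$ in $\Rmin(M)$.
\end{proof}

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{AD}
Ammann B., Dahl M., The space of Dirac-minimal metrics is connected in
dimensions~2 and~4, \emph{SIGMA} \textbf{21} (2025), 102, 18~pages,
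arXiv:2508.01420.

\bibitem{ADH}
Ammann B., Dahl M., Humbert E., Surgery and harmonic spinors,
\emph{Adv. Math.} \textbf{220} (2009), 523--539.

\bibitem{Anghel}
Anghel N., Generic vanishing for harmonic spinors of twisted Dirac operators,
\emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 3555--3561.

\bibitem{Aronszajn}
Aronszajn N., A unique continuation theorem for solutions of elliptic partial
differential equations or inequalities of second order,
\emph{J.~Math. Pures Appl.} \textbf{36} (1957), 235--249.

\bibitem{BG}
Bourguignon J.-P., Gauduchon P., Spineurs, op\'erateurs de Dirac et variations
de m\'etriques, \emph{Comm. Math. Phys.} \textbf{144} (1992), 581--599.

\bibitem{CDV}
Chervova O., Downes R.J., Vassiliev D., Spectral theoretic characterization of
the massless Dirac operator, \emph{J.~Lond. Math. Soc.} \textbf{89} (2014),
301--320, arXiv:1209.3510.

\bibitem{Dahl}
Dahl M., On the space of metrics with invertible Dirac operator,
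\emph{Comment. Math. Helv.} \textbf{83} (2008), 451--469.

\bibitem{DW}
Doan A., Walpuski T., On the existence of harmonic $\mathbf Z_2$ spinors,
arXiv:1710.06781.

\bibitem{DLV}
Downes R.J., Levitin M., Vassiliev D., Spectral asymmetry of the massless Dirac
operator on a 3-torus, \emph{J.~Math. Phys.} \textbf{54} (2013), 111503,
arXiv:1306.5689.

\bibitem{Hitchin}
Hitchin N., Harmonic spinors, \emph{Adv. Math.} \textbf{14} (1974), 1--55.

\bibitem{LM}
Lawson H.B., Michelsohn M.-L., \emph{Spin geometry}, Princeton University
Press, Princeton, NJ, 1989.

\bibitem{Lockman}
Lockman S., A non-trivial index difference on surfaces of genus at least~3,
arXiv:2606.12283.

\bibitem{Maier}
Maier S., Generic metrics and connections on Spin- and
$\mathrm{Spin}^c$-manifolds, \emph{Comm. Math. Phys.} \textbf{188} (1997),
407--437.

\bibitem{MS}
McDuff D., Salamon D., \emph{$J$-holomorphic curves and symplectic topology},
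2nd ed., American Mathematical Society, Providence, RI, 2012.

\bibitem{Nash}
Nash J., $C^1$ isometric imbeddings, \emph{Ann. of Math.} \textbf{60} (1954),
383--396.

\bibitem{Smale}
Smale S., An infinite dimensional version of Sard's theorem,
\emph{Amer.~J. Math.} \textbf{87} (1965), 861--866.

\bibitem{Teixidor}
Teixidor i Bigas M., The divisor of curves with a vanishing theta-null,
\emph{Compositio Math.} \textbf{66} (1988), 15--22.

\end{thebibliography}

\end{document}
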